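\documentclass[final,leqno]{siamltex1213}
\usepackage{amsmath,amssymb,algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\jv}{\langle v\rangle}

\title{Second-order splitting for the Boltzmann equation in domains with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many solvers for rarefied gases, among them direct simulation Monte Carlo, alternate between free transport and collisions. The usual proof that Strang splitting has order two needs two space derivatives of the solution. In the presence of a boundary the solution need not even be continuous. We determine the order, up to logarithms, for the nonlinear Boltzmann equation in a bounded Lipschitz domain with any mixture of inflow, specular and diffuse boundary conditions. In $L^1$ the order is one, and in general no higher. Averaging the output over two time steps restores order two. The partial flows are unchanged and positivity is preserved. The analysis covers large solutions and assumes no spatial regularity at positive times. It applies to cutoff Maxwell molecules and to hard potentials, including hard spheres; for hard potentials the diffusely reflecting part of the boundary has to be $C^1$.
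\end{abstract}

\section{Introduction}

Boundary conditions usually lower the order of a splitting method. For diffusion-reaction equations, Einkemmer and Ostermann \cite{EO1,EO2} recovered the order of Strang splitting by moving a smooth correction from one partial flow to the other. Further corrections were given in \cite{ACR,BV}. Higher orders have since been reached for parabolic problems \cite{H} and for Schr\"odinger equations \cite{AC,BHV}.

Advection-reaction equations also suffer from order reduction \cite{HV}. As pointed out in \cite{EO1}, the remedy of \cite{HV} is tied to a model problem; see \cite{EO3} for later work. Two difficulties arise. There is no parabolic smoothing, so an error created at the boundary travels through the whole domain. Moreover, characteristics that graze the boundary destroy the smoothness on which corrections rely.

In this paper we treat one of the main applications of advection-reaction splitting, the Boltzmann equation
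\begin{equation}\label{eq:B}
\partial_t f+v\cdot\nabla_x f=Q(f,f),\qquad f(0)=f_0,\qquad (x,v)\in\D=\Omega\times\R^3 .
\end{equation}
Here $\Omega\subset\R^3$ is a bounded Lipschitz domain with outer normal $n$. For $x\in\partial\Omega$ and $v\cdot n<0$ we impose
\begin{equation}\label{eq:BC}
f(t,x,v)=a\,f\bigl(t,x,v-2(v\cdot n)n\bigr)+d\,M_x(v)\,j_f(t,x)+(1-a-d)\,b(t,x,v),
\end{equation}
where
\[
j_f=\int_{v\cdot n>0}f\,v\cdot n\dd v,\qquad M_x(v)=\frac{\e^{-|v|^2/(2\Theta(x))}}{2\pi\Theta(x)^2}.
\]
The coefficients $a(x),d(x)\ge0$ satisfy $a+d\le1$, and the wall temperature $\Theta(x)$ lies between two positive constants. All three are merely measurable.

The separation of transport and collisions underlies the direct simulation Monte Carlo (DSMC) method \cite{Bird,W}. Desvillettes and Mischler \cite{DM} proved convergence of the splitting by compactness, without a rate. Second order was derived by Taylor expansion in \cite{O,BO}, and a second-order time step error in transport coefficients was found in \cite{GW,Had}. The Taylor expansion is not justified for \eqref{eq:B}, \eqref{eq:BC}. Even in smooth convex domains second derivatives fail to exist up to the boundary \cite{GKTT}, and in nonconvex domains discontinuities enter the interior \cite{Kim}. To our knowledge, no convergence rate has been proved for this boundary value problem.

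Our main result, Theorem~\ref{thm:main}, assumes regularity in time, which follows from compatibility conditions on the data. Up to logarithmic factors it says the following.
\begin{itemize}
\item Strang splitting has order one in $L^1(\D)$. This is sharp (Example~\ref{ex:sharp}).
\item A positive average of the numerical solution over two time steps has order two in $L^1(\D)$.
\item Moments over a fixed spatial cell have order two, in the mean over time, even without this average.
\end{itemize}

The method is described in section~\ref{sec:method} and analyzed in section~\ref{sec:conv}. The role of parabolic smoothing is taken by velocity averaging \cite{GLPS}, which we use twice. Along straight lines it gives the collision term half a derivative in space. Along reflected trajectories, where we average over the speed alone, it makes the local errors cancel. The two uses together cost one derivative in $v$, which is exactly what the gain term provides \cite{Lions}. Section~\ref{sec:ex} contains examples.

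\section{Description of the numerical method}\label{sec:method}

Let $0\le\gamma\le1$, and let $B\ge0$ be a nonzero Lipschitz function on $[-1,1]$, which we may take to be even. With $v',v_*'=\frac12(v+v_*)\pm\frac12|v-v_*|e$ we set
\begin{align*}
Q^+(g,h)(v)&=\int_{\R^3}\int_{S^2}|v-v_*|^\gamma B\Bigl(e\cdot\frac{v-v_*}{|v-v_*|}\Bigr)g(v')h(v_*')\dd e\dd v_*,\\
\nu[h](v)&=2\pi\int_{-1}^1B(u)\dd u\int_{\R^3}|v-v_*|^\gamma h(v_*)\dd v_*,
\end{align*}
and $Q(g,h)=Q^+(g,h)-\frac12(g\nu[h]+h\nu[g])$. Both $Q^+$ and $Q$ are symmetric. Hard spheres correspond to $\gamma=1$ and constant $B$.

We write $\jv=(1+|v|^2)^{1/2}$. A function is called \emph{Gaussian} if its modulus is at most $C\e^{-\beta|v|^2}$, with $C,\beta>0$ independent of all other variables and of the step size. Conservation of energy in a collision shows that $Q^+$ and $Q$ preserve this class. The data $f_0$ and $b$ are nonnegative and Gaussian.

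Let $\tau=T/N$, $t_n=n\tau$ and $s_n=t_n+\tau/2$. Algorithm~\ref{alg} defines the numerical solution $F$ on $[0,T]$, starting from $F(0)=f_0$. It uses the hat function
\[
H(s)=\tau^{-1}\max(1-|s|/\tau,0).
\]
The transport steps are constructed in section~\ref{sec:transport}. For the collision step we use that each nonnegative datum of finite mass and energy has a unique nonnegative solution that conserves mass, momentum and energy. This is proved in \cite{MW} for $\gamma>0$ and is classical for $\gamma=0$.

\begin{algorithm}[t]
\caption{\quad Strang splitting with averaged output\label{alg}}
\begin{enumerate}
\item Solve $\partial_tF+v\cdot\nabla_xF=0$ with \eqref{eq:BC} from $t_n$ to $s_n$. This gives $F(s_n-)$.
\item At each $x$, solve $\partial_\rho g=Q(g,g)$, $g(0)=F(s_n-)$, and set $F(s_n+)=g(\tau)$.
\item Solve $\partial_tF+v\cdot\nabla_xF=0$ with \eqref{eq:BC} from $s_n$ to $t_{n+1}$.
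\item Where output is wanted, return $\overline F(t)=\int H(s-t)F(s)\dd s$.
\end{enumerate}
\end{algorithm}

The first three steps are the classical scheme. The fourth is a postprocessing by convolution, in the spirit of \cite{BS}, and is never fed back. The output is nonnegative, and it has the correct mass if $a+d=1$. In a particle code it amounts to recording each particle at a random time with density $H(\cdot-t)$.

To see why averaging helps, note that the splitting concentrates the collisions at the times $s_n$. Its error is therefore driven by
\[
\sigma=\tau\sum_n\delta_{s_n}-\mathrm dt,\qquad\theta(t)=\int_0^t\mathrm d\sigma .
\]
Throughout, an atom $\delta_{s_n}$ at an endpoint of an integral is counted with weight $\frac12$, and the value of a function at $s_n$ is the mean of its one-sided limits. Then $\theta$ is an odd $\tau$-periodic sawtooth, and
\begin{equation}\label{eq:theta}
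\theta(t_n)=\theta(s_n)=0,\qquad\int_0^\tau\theta\dd\sigma=0,\qquad\int H(s-t)\theta(s)\dd s=0 .
\end{equation}

\begin{example}[Advection with a constant source]
For $\partial_tu+\partial_xu=1$ on $x>0$ with prescribed inflow, the splitting error at $t>x$ is $\theta(t)-\theta(t-x)$. It has size $\tau$ throughout this region, and the average removes it.
\end{example}

For \eqref{eq:B} such an error re-enters the nonlinear collision term at every step. We have to show that this produces only $\mathcal O(\tau^2)$, although $f$ cannot be differentiated in space.

\section{Convergence analysis}\label{sec:conv}

Solutions are understood along characteristics, as explained in section~\ref{sec:transport}.

\begin{assumption}\label{ass:f}
Problem \eqref{eq:B}, \eqref{eq:BC} has a solution $f\ge0$ on $[0,T]$ such that, for some $\beta>0$, the map $t\mapsto\e^{\beta|v|^2}f(t)\in L^\infty(\D)$ has a Lipschitz continuous derivative. The gradient $\nabla_xf_0$ of the initial value, extended by zero, is a finite measure on $\R^6$.
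\end{assumption}

\begin{assumption}\label{ass:wall}
The boundary is $C^1$ near the closure of $\{d>0\}$.
\end{assumption}

\begin{theorem}[Convergence of the classical and the averaged Strang splitting]\label{thm:main}
Let Assumption~\ref{ass:f} hold. Suppose either that Assumption~\ref{ass:wall} holds and $m=2$, or that $\gamma=0$ and $m=0$. Set $\|h\|=\int_\D|h|\jv^m\dd x\dd v$. There are an absolute constant $\kappa$ and a constant $C$, independent of $\tau\le1/3$, such that
\begin{alignat}{2}
\|F(t)-f(t)\|&\le C\tau|\log\tau|^\kappa,&\qquad&0\le t\le T,\label{eq:main1}\\
\|\overline F(t)-f(t)\|&\le C\tau^2|\log\tau|^\kappa,&&\tau\le t\le T-\tau.\label{eq:main2}
\end{alignat}
If $E\subset\Omega$ has finite perimeter and $\psi\in C^1(\R^3)$ satisfies $|\psi|+|\nabla\psi|\le C\jv^m$, then
\begin{equation}\label{eq:main3}
\tau\sum_{n=0}^N\Bigl|\int_E\int_{\R^3}\bigl(F(t_n)-f(t_n)\bigr)\psi\dd v\dd x\Bigr|\le C_{E,\psi}\,\tau^2|\log\tau|^\kappa .
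\end{equation}
\end{theorem}

Put $R=|\log\tau|$. We write $X\lesssim Y$, or $X=\mathcal O(Y)$, if $|X|\le CR^\kappa Y$ with an absolute exponent $\kappa$. Let $\D_R=\Omega\times\{|v|\le R\}$, and let $h^R$ equal $h$ on $\D_R$ and zero on the rest of $\R^6$. Truncating a Gaussian function in this way costs $\mathcal O(\tau^{10})$, and on $\D_R$ polynomial weights are $\lesssim1$. We use both facts without further comment. Finally, $\chi(v)=\chi_0(|v|/R)$ is a smooth cutoff that equals one for $|v|\le R$ and vanishes for $|v|\ge2R$.

\subsection{The transport problem}\label{sec:transport}

By the area formula, almost every line meets $\partial\Omega$ in finitely many points and crosses it transversally at each of them. The map from one specular reflection to the next is thus defined almost everywhere, and it preserves the finite measure $|\omega\cdot n|\dd S\dd\omega$, $\omega\in S^2$. By Poincar\'e recurrence, the successive chord lengths have a divergent sum almost everywhere. We obtain the billiard flow $\Phi_t$ on $\D$, which preserves $|v|$ and the measure $\mathrm dz=\mathrm dx\dd v$. It satisfies
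\begin{equation}\label{eq:santalo}
\int_\D\ \sum_{\text{reflections in }(0,T)}g(t,x,v)\dd z=\int_0^T\!\int_{\partial\Omega}\int_{\pm v\cdot n>0}g\,|v\cdot n|\dd v\dd S\dd t ,
\end{equation}
where $v$ is the velocity before $(+)$ or after $(-)$ the reflection.

We use this flow whatever the value of $a$, and write $h^\sharp(t,z)=h(t,\Phi_tz)$. Let $0\le\nu\le C\jv$, and let $\mu_z$ be a finite measure on $[0,T]$ for each $z$. A solution of
\begin{equation}\label{eq:lin}
(\partial_t+v\cdot\nabla_x+\nu)h=\mu
\end{equation}
is a function such that, for almost every $z$, we have $\mathrm dh^\sharp+\nu^\sharp h^\sharp\dd t=\mathrm d\mu_z$ between reflections, and the one-sided limits at reflections satisfy \eqref{eq:BC}. An initial value is treated as an atom of $\mu_z$ at $t=0$.

Along a trajectory let $\Lambda(t)=t+\sum(1-a)$, where the sum is over the reflections up to time $t$. We call the nonempty intervals $J_i=\{t\in[0,T]:i\le\Lambda(t)<i+1\}$ its \emph{pieces}, and denote their number by $P(z)$. On each piece $\sum(1-a)\le2$. By \eqref{eq:santalo}, $\int_{\D_R}P\dd z\lesssim1$, and $P$ is integrable against any Gaussian. For a piece $J$ set
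\[
\osc_J\mu=\sup_{\text{intervals }I\subset J}|\mu_z(I)|,\qquad
|h|_J=\sup_J|h^\sharp|+\sum_{\text{reflections in }J}|\text{jump of }h^\sharp| ,
\]
where the last supremum includes one-sided limits.

\begin{lemma}\label{lem:transport}
Let $0<\beta\le1/(2\sup\Theta)$. If $|b|$ and the total variation of $\mu_z$ are at most $\e^{-\beta|v|^2}$, then \eqref{eq:lin} has a unique Gaussian solution. It satisfies $|h|\le C\e^{-\beta|v|^2}$, with $C$ locally uniform in $\beta$, and it is nonnegative for nonnegative data. If $b=0$, then
\begin{equation}\label{eq:transport}
\int_\D\sum_J|h|_J^p\,\jv^l\dd z\le C\int_\D\sum_J(\osc_J\mu)^p\,\jv^l\dd z
\end{equation}
for $p=1$, $l\ge0$, and for $p=2$, $l=5$.
\end{lemma}

\begin{proof}
First keep only the specular term in \eqref{eq:BC}. The solution is then $h_0^\sharp(t)=\int_0^tD(s,t)\dd\mu_z(s)$, where $D$ is $\exp(-\int_s^t\nu^\sharp)$ times the product of the values of $a$ at the reflections in $(s,t]$. This factor is monotone in $s$ and at most $\e^{T+\Lambda(s)-\Lambda(t)}$. Integration by parts on each piece gives
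\[
|h_0|_{J_i}\le C\sum_{i'\le i}\e^{i'-i}\osc_{J_{i'}}\mu ,
\]
which proves \eqref{eq:transport} for $h_0$. By \eqref{eq:santalo} and $d\le1-a$, the right-hand side of \eqref{eq:transport} also bounds $\iint d\,|j_{h_0}|^p\dd S\dd t$. For $p=2$ this uses Cauchy--Schwarz in $v$.

The full flux satisfies $j=j_{h_0}+\mathcal Kj$. Here $\mathcal K$ is a positive operator, which for $\nu=0$ is given by
\[
\mathcal Kj(t,x)=\int_{v\cdot n>0}\sum_{k\ge1}a(x_1)\cdots a(x_{k-1})d(x_k)M_{x_k}(v)\,j\Bigl(t-\frac{\ell_k}{|v|},x_k\Bigr)\,v\cdot n\dd v
\]
and is smaller otherwise. The backward reflection points $x_k$ and the path lengths $\ell_k$ depend only on $x$ and the direction of $v$, and $j=0$ at negative times.

We have $\sum_ka(x_1)\cdots a(x_{k-1})d(x_k)\le1$, and $\pi\int_0^\infty M_x(r)r^3\dd r=1$ for every temperature. By the interior cone condition, $\ell_1\ge c$ on a set of directions of $|\omega\cdot n|\dd\omega$-measure at least $c$, for some $c>0$. Hence $\e^{-\lambda t}\mathcal K\e^{\lambda t}$ has norm less than one on $L^\infty$ if $\lambda$ is large. By \eqref{eq:santalo}, the same calculation with forward reflection points applies on $L^1(d\dd S\dd t)$. Interpolation shows that $I-\mathcal K$ has a positive bounded inverse on $L^p(d\dd S\dd t)$ for $p=1,2,\infty$.

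Finally, $h-h_0$ is the specular solution whose source has the atoms $dM_xj$ at the reflections. On a piece, $(\sum dM_x|j|)^p\le2^{p-1}\sum dM_x^p|j|^p$. The first step and \eqref{eq:santalo} now give \eqref{eq:transport}. The Gaussian bound follows from the case $p=\infty$. Inflow is included by adding the atoms $(1-a-d)b$ and using $\sum_k a(x_1)\cdots a(x_{k-1})(1-a(x_k))\le1$.
\end{proof}

From now on $\nu=\nu[f]$, $q^+=Q^+(f,f)$ and $q=Q(f,f)=q^+-\nu f$. For $b=0$, we denote by $U(t,s)$ the propagator with this damping $\nu$ and by $S(t)$ the one without damping. By \eqref{eq:transport} they extend to $L^1(\jv^l\mathrm dz)$, which defines the transport steps of Algorithm~\ref{alg}.

By \eqref{eq:BC}, the jump of $f^\sharp$ at a reflection is at most $C(1-a)$. Consequently,
\begin{equation}\label{eq:varf}
\operatorname{Var}_Jf^\sharp\le C\qquad\text{on every piece }J.
\end{equation}

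\subsection{Velocity averaging}

For a sequence $h=(h_n)$ with at most $N+1$ terms, let
\[
V(h)^2=\sup_{n_0<n_1<\cdots}\sum_l|h_{n_{l+1}}-h_{n_l}|^2 .
\]
We write $V(h;I)$ for the restriction to an interval $I$. Note that $\sum V(h;I)^2\le V(h)^2$ for nonoverlapping intervals. For sequences of functions, $V$ is taken pointwise. We need three standard consequences of dyadic decomposition; compare the use of $V^2$ spaces in \cite{HHK}.

First, an interval of indices is a union of dyadic intervals, at most two of each length. So $V(h)^2$ is $\lesssim$ the sum of the squared increments over all dyadic intervals. In particular,
\begin{equation}\label{eq:RM}
\|h_n-h_l\|_{L^2}^2\lesssim|t_n-t_l|\ \text{ for all }n,l\quad\Longrightarrow\quad\|V(h)\|_{L^2}\lesssim1 .
\end{equation}
Second, the binary expansion of $n$ gives
\begin{equation}\label{eq:steps}
h_n=h_0+\sum_{0\le l\le\log_2N}h_n^l .
\end{equation}
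On each dyadic block $[i,i+2^{l+1})$, the sequence $h^l$ vanishes on the left half and equals $h_{i+2^l}-h_i$ on the right half. For fixed $l$, the squares of these values sum to at most $V(h)^2$. Third, \eqref{eq:steps} and Cauchy--Schwarz give
\begin{equation}\label{eq:young}
\Bigl|\sum_nh_n(k_{n+1}-k_n)\Bigr|\lesssim\bigl(|h_0|+V(h)\bigr)V(k).
\end{equation}

We measure half a space derivative, down to the scale $\tau$, with the weight $w(k)=1+\min(|k|,1/\tau)$. For functions on $\R^6$, with the Fourier transform in $x$, let
\[
|h|_\pm^2=\int_{\R^3}w(\xi)\|\widehat h(\xi,\cdot)\|_{H^{\pm1/2}(\R^3)}^2\dd\xi .
\]
A second pair of norms is adapted to the billiard. The unit speed billiard flow induces a unitary group $\e^{i\ell A}$ on $L^2(\Omega\times S^2)$. Identify $h\in L^2(\D)$ isometrically with the function $\widetilde h(r)=r\,h(x,r\omega)$, extended by zero to $r<0$. Then $h\circ\Phi_t$ corresponds to $\e^{itrA}\widetilde h(r)$. We set
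\[
\|h\|_\pm=\|w(A)^{1/2}\widetilde h\|_{H^{\pm1/2}(\R;L^2(\Omega\times S^2))} .
\]
For straight lines, time-discrete averaging lemmas go back to \cite{DM,BD2}. The following version also holds for the billiard, because the path of a particle does not depend on its speed.

\begin{lemma}\label{lem:avg}
For every sequence $h_n\in L^2(\D)$,
\begin{equation}\label{eq:avg}
\tau\sum_n\|h_n\circ\Phi_{-t_n}\|_-^2\lesssim\|h_0\|_{L^2}^2+\|V(h)\|_{L^2}^2 .
\end{equation}
The same holds on $\R^6$ for the flow $(x+tv,v)$ and the norm $|\cdot|_-$. If $p$ is supported in $|v|\le2R$, if $|s-s'|\le\tau$, and if $I\subset\{0,\dots,N\}$, then
\begin{align}
\|p\circ\Phi_t-p\|_{L^2}^2&\lesssim(|t|+\tau)\|p\|_+^2,\label{eq:hoelder}\\
\Bigl\|\sum_{n\in I}\bigl(p\circ\Phi_{s+t_n}-p\circ\Phi_{s'+t_n}\bigr)\Bigr\|_{L^2}^2&\lesssim\tau\,\#I\,\|p\|_+^2 .\label{eq:cancel}
\end{align}
\end{lemma}

\begin{proof}
Use the spectral theorem for $A$, with spectral variable $k$, and the Fourier transform in $r$, with variable $\lambda$. Multiplication by $\e^{-itrk}$ becomes a translation by $tk$, and
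\[
\tau\sum_{n=0}^N\langle\lambda-t_nk\rangle^{-1}\le C\min\Bigl(1,\tau+\frac{1+\log N}{|k|}\Bigr)\lesssim\frac1{w(k)} .
\]
This proves \eqref{eq:avg} for constant sequences. Applying it to each step in \eqref{eq:steps} gives the general case. On $\R^6$ we use the Fourier transform in $(x,v)$ and the same bound with $k,\lambda\in\R^3$.

For $r\le2R$ we have $|\e^{itrk}-1|^2\lesssim(|t|+\tau)w(k)$, which gives \eqref{eq:hoelder}. Similarly $|\e^{isrk}-\e^{is'rk}|\lesssim\tau w(k)$. The sum in \eqref{eq:cancel} therefore has norm $\lesssim\|\tau\sum_I(w(A)p)\circ\Phi_{t_n}\|_{L^2}$. Testing with $h\in L^2$ gives at most $\tau\sum_I\|p\|_+\|h\circ\Phi_{-t_n}\|_-$. We conclude by Cauchy--Schwarz and \eqref{eq:avg}.
\end{proof}

Suppose that the functions $g_n$ on $\D$ are uniformly bounded and that
\[
|g_n(x+(t_n-t_l)v,v)-g_l(x,v)|\le C|t_n-t_l|
\]
whenever the segment between the two points lies in $\Omega$. The set of $(x,v)$ with $|v|\le R$ whose segment meets $\partial\Omega$ has measure $\lesssim|t_n-t_l|$. Hence \eqref{eq:RM} applies to $g_n^R(x+t_nv,v)$, and Lemma~\ref{lem:avg} yields
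\begin{equation}\label{eq:straight}
\tau\sum_n|g_n^R|_-^2\lesssim1 .
\end{equation}

Next we need the smoothing property of the gain term \cite{Lions}, in each of its three arguments. The first part of the proof follows \cite{BD1,Lu1}.

\begin{lemma}\label{lem:gain}
The form $\T(g,h,\psi)=\int Q^+(\chi g,\chi h)\chi\psi\dd v$ has norm $\lesssim1$ if any two of its arguments are measured in $H^{-1/2}(\R^3)$ and the third in $L^2(\R^3)$. The map $g\mapsto\chi\nu[\chi g]$ has norm $\lesssim1$ from $H^{-1/2}$ to $H^{1/2}$.
\end{lemma}

\begin{proof}
By interpolation it suffices to put one argument in $H^{-1}$ and the other two in $L^2$. We absorb the cutoffs into $g,h,\psi$.

For the argument $\psi$, let $G_u(y)=g(y+u/2)h(y-u/2)$. The Fourier transform of $Q^+(g,h)$ is
\[
\int_{|u|\le4R}|u|^\gamma\,\widehat G_u(\xi)\int_{S^2}B(e\cdot u/|u|)\,\e^{-i|u|\xi\cdot e/2}\dd e\dd u .
\]
One integration by parts in $e\cdot\xi/|\xi|$ bounds the inner integral by $C/(1+|u||\xi|)$. Since $|u|^{\gamma-1}$ is locally square integrable, we get $\|Q^+(g,h)\|_{H^1}\lesssim\|g\|_{L^2}\|h\|_{L^2}$.

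For the argument $g$, use $\T=\iiint|v-v_*|^\gamma B\,g(v)h(v_*)\psi(v')$. Write $v'=v+y$ and $v_*=v+y+u$, so that $y\perp u$. Then $\mathrm de\dd v_*=4|v-v_*|^{-1}|u|^{-1}\dd y\dd u$, and $\T=\int gp\dd v$ with
\[
p(v)=\int_{\R^3}\frac1{|u|}\int_{y\perp u}k_{|u|}(y)\,G_u(v+y)\dd y\dd u,\qquad G_u=\psi\,h(\cdot+u).
\]
Here $k_\rho$ is the radial function on $\R^2$ given by
\[
k_\rho(y)=4\ell^{\gamma-1}B\bigl((\rho^2-|y|^2)/\ell^2\bigr)\chi_0\bigl(\ell/(4R)\bigr),\qquad\ell^2=\rho^2+|y|^2 .
\]
By Cauchy--Schwarz in $u$,
\[
|\widehat p(\xi)|^2\le C\int|\widehat G_u(\xi)|^2\dd u\;\int_0^{8R}\!\int_0^{\pi/2}\bigl|\widehat k_\rho(|\xi|\sin\phi)\bigr|^2\sin\phi\dd\phi\dd\rho .
\]
The integral over $\phi<\pi/4$ is at most $C|\xi|^{-2}\|k_\rho\|_{L^2}^2$. The integral over $\phi>\pi/4$ is at most $C|\xi|^{-2}\|\nabla k_\rho\|_{L^1}^2$. Since $|k_\rho|\lesssim\ell^{-1}$ and $|\nabla k_\rho|\lesssim\ell^{-2}$, both norms are $\lesssim1+|\log\rho|$. For $|\xi|\le1$ we use $\|k_\rho\|_{L^1}\lesssim1$ instead. Thus $\|p\|_{H^1}\lesssim\|h\|_{L^2}\|\psi\|_{L^2}$. The argument $h$ is handled by symmetry.

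The last claim holds because the kernel $|u|^\gamma\chi(u/4)$ has $W^{1,1}$ norm $\lesssim1$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $g,h$ be supported in $\D_R$, with $|g|,|h|\lesssim1$. At each $x$, let $p(x,\cdot)$ be the function that represents $\T(g,h,\cdot)$ or $\T(g,\cdot,h)$, or let $p=\chi\nu[g]$. Then
\[
|p|\lesssim1,\qquad\|p\|_+\lesssim1+|g|_-+|h|_- .
\]
\end{lemma}

\begin{proof}
The pointwise bound follows from the definitions. Up to absolute constants,
\[
w(k)\simeq1+\int_0^1\frac{|\e^{i\ell k}-1|^2}{(\ell+\tau)^2}\dd\ell,\qquad
w(\xi)\simeq1+\int_{|y|<1}\frac{|\e^{iy\cdot\xi}-1|^2}{|y|^2(|y|+\tau)^2}\dd y .
\]
The second formula expresses $|\cdot|_\pm$ through differences in $x$. The product rule for differences and Lemma~\ref{lem:gain} then give $|p|_+\lesssim|g|_-+|h|_-$. The same lemma gives $\|p(x,\cdot)\|_{H^{1/2}}\lesssim1$. It remains to show that
\begin{equation}\label{eq:transfer}
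\|p\|_+\lesssim|p|_++\sup_x\|p(x,\cdot)\|_{H^{1/2}} .
\end{equation}

The map $p\mapsto\widetilde p$ is bounded from $H^s(\R^3)$ to $H^s(\R;L^2(S^2))$ for $s=0$. It is also bounded for $s=1$, since $\int_0^\infty|\partial_r(rp)|^2\dd r=\int_0^\infty r^2|\partial_rp|^2\dd r$, and hence for $s=1/2$. By the first formula for $w$, we have to estimate $(\e^{i\ell A}-1)\widetilde p$ in $L^2(\Omega\times S^2;H^{1/2}(\R))$.

Where $\operatorname{dist}(x,\partial\Omega)>\ell$, the group acts as the translation by $\ell\omega$. This part is controlled by $|p|_+$, by Plancherel's theorem and $w(\omega\cdot\xi)\le w(\xi)$. The remaining layer is mapped into the layer of width $2\ell$, which has measure at most $C\ell$. Its contribution to the squared norm is at most $C\ell\sup_x\|p\|_{H^{1/2}}^2$. Since $\int_0^1\ell(\ell+\tau)^{-2}\dd\ell\lesssim1$, this proves \eqref{eq:transfer}.
\end{proof}

We can now show that Riemann sums of the collision terms along trajectories depend very little on the position of the grid. For a function $\alpha$ and $s\in[0,T]$, let $\alpha^s$ be the sequence $\alpha_n^s=\alpha^\sharp(s+t_n)$. All sequences stop when their time arguments leave $[0,T]$.

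\begin{lemma}\label{lem:sums}
Let $\alpha=\nu$ or $\alpha=q^+$, and let $|s-s'|\le\tau$. Then
\[
\|V(\alpha^s)\|_{L^2(\D_R)}\lesssim1,\qquad
\Bigl\|V\Bigl(\sum_{l<n}(\alpha_l^s-\alpha_l^{s'})\Bigr)\Bigr\|_{L^2(\D_R)}\lesssim1 .
\]
\end{lemma}

\begin{proof}
Fix $t$, and let $g$ be $f(t)$ or $(f(t+\tau)-f(t))/\tau$. By Assumption~\ref{ass:f} and $v\cdot\nabla_xf=q-\partial_tf$, both $g$ and $v\cdot\nabla_xg$ are bounded in $\D$. Applying \eqref{eq:straight} to the constant sequence $g_n=g$ gives $|g^R|_-\lesssim1$.

We may replace $\alpha$ by $\chi\nu[f^R]$ or $\chi Q^+(f^R,f^R)$. By Lemma~\ref{lem:reg} and bilinearity,
\[
\|\alpha(t)\|_+\lesssim1,\qquad\|\alpha(t+\tau)-\alpha(t)\|_+\lesssim\tau,\qquad|\alpha(t)-\alpha(t')|\lesssim|t-t'| .
\]
The first claim follows from \eqref{eq:hoelder} and \eqref{eq:RM}.

For the second, consider the sum over a block $I$ of consecutive indices. Replacing $\alpha(s'+t_l)$ by $\alpha(s+t_l)$, without changing the flow, costs $\mathcal O(\tau\#I)$. Next write $\alpha(s+t_l)$ as its first value in the block plus its increments, and apply \eqref{eq:cancel} to each of these terms. The sum thus has $L^2$ norm $\lesssim(\tau\#I)^{1/2}$, and \eqref{eq:RM} applies again.
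\end{proof}

\subsection{The leading error term}

We will see that $F-f$ agrees to second order with
\begin{equation}\label{eq:eta}
\eta(t)=\int_0^tU(t,s)q(s)\dd\sigma(s).
\end{equation}
This is the Gaussian solution of \eqref{eq:lin} with $\mu=q^\sharp\sigma$ and $b=0$.

\begin{proposition}\label{prop:size}
Uniformly in $s$,
\[
\int_\D\sum_J|\eta|_J^2\dd z+\|V(\eta^s)\|_{L^2(\D_R)}^2+\tau\sum_n\|\eta(s+t_n)^R\|_-^2\lesssim\tau^2 .
\]
\end{proposition}

\begin{proof}
For $\alpha=\nu,q^+$ let $N_n^\alpha=\int_s^{s+t_n}\alpha^\sharp\dd\sigma$. Over one period, $\sigma$ has mass zero and total variation $2\tau$. Lemma~\ref{lem:sums} therefore gives
\begin{equation}\label{eq:N}
N_n^\alpha=\int_s^{s+\tau}\sum_{l<n}(\alpha_l^{s'}-\alpha_l^s)\dd\sigma(s'),\qquad\|V(N^\alpha)\|_{L^2(\D_R)}\lesssim\tau .
\end{equation}
Let $I$ be an interval inside one piece, with endpoints on the grid $s+t_n$. In $q=q^+-\nu f$ we freeze $f^\sharp$ on each step and sum by parts. By \eqref{eq:varf},
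\[
\Bigl|\int_Iq^\sharp\dd\sigma\Bigr|\lesssim V(N^{q^+};I)+V(N^\nu;I)+\tau\operatorname{Var}_If^\sharp .
\]
For any nonoverlapping family of such intervals we obtain
\begin{equation}\label{eq:Gamma}
\sum_I\Bigl|\int_Iq^\sharp\dd\sigma\Bigr|^2\lesssim\Gamma:=V(N^{q^+})^2+V(N^\nu)^2+\tau^2P,\qquad\int_{\D_R}\Gamma\dd z\lesssim\tau^2 .
\end{equation}
An arbitrary subinterval of a piece differs from such an $I$ by at most two incomplete steps, which contribute $\mathcal O(\tau)$. Thus $\sum_J(\osc_J(q^\sharp\sigma))^2\lesssim\Gamma$, and Lemma~\ref{lem:transport} bounds the first term.

For the second term, take any partition of the grid. Its intervals that are not contained in one piece contribute at most $C\sum_J|\eta|_J^2$, since each piece contains at most two of their endpoints. On a piece $J$, the function $\eta^\sharp-\int q^\sharp\dd\sigma$ has total variation $\lesssim|\eta|_J$. Together with \eqref{eq:Gamma} this gives $V(\eta^s)^2\lesssim\Gamma+\sum_J|\eta|_J^2$. The bound for the third term now follows from \eqref{eq:avg}.
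\end{proof}

In particular, using Cauchy--Schwarz for the second bound,
\begin{equation}\label{eq:etaL1}
\|\eta(t)\|_{L^2}\lesssim\tau,\qquad\int_\D\sum_J|\eta|_J\dd z\lesssim\tau .
\end{equation}

\begin{proposition}\label{prop:filter}
For $\tau\le t\le T-\tau$ we have $\|\overline\eta(t)\|_{L^1}\lesssim\tau^2$.
\end{proposition}

\begin{proof}
Let $Y(s,r)=U(s+r,s)q(s)$. As a function of $r$, it solves the transport problem with damping $\nu(s+r)$ and initial value $q(s)$. Take first and second differences of this problem in $s$. Assumption~\ref{ass:f} and Lemma~\ref{lem:transport} show that $s\mapsto Y(s,r)\in L^1$ has a bounded and Lipschitz continuous derivative, uniformly in $r$. By \eqref{eq:eta},
\[
\overline\eta(t)=\int_0^{t+\tau}\!\int_{s\ge0}H(s+r-t)\,Y(s,r)\dd\sigma(s)\dd r .
\]
For $r\le t-\tau$ the constraint $s\ge0$ is inactive. The measure $H(s+r-t)\dd\sigma(s)$ then annihilates affine functions, because linear interpolation reproduces them. This range contributes $\mathcal O(\tau^2)$.

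In the remaining range the double measure has total variation at most $C\tau$. Its mass is zero, by \eqref{eq:theta} and the previous observation. It thus suffices to show that $Y(s,r)=Y(0,r_0)+\mathcal O(\tau)$ in $L^1$, where $r_0=t-\tau$, $r=r_0+h$ and $0\le s,h\le2\tau$. We have
\[
Y(0,r)=Y(h,r_0)+U(r,h)\bigl(U(h,0)q(0)-q(h)\bigr),
\]
and $Y$ and $q$ are Lipschitz in $s$. So we only need $\|U(h,0)q(0)-q(0)\|_{L^1}\lesssim\tau$.

We may replace $q(0)$ by $Q(f_0^R,f_0^R)^R$. By Assumption~\ref{ass:f}, its $x$-gradient is a measure of mass $\lesssim1$. Its part within distance $2\tau R$ of $\partial\Omega$ has $L^1$ norm $\lesssim\tau$. The rest is translated by $hv$ and multiplied by $1+\mathcal O(\tau)$. This gives the required bound.
\end{proof}

\subsection{The effect of the leading error on the collisions}

We first show that $\eta$ is of second order when tested with functions that have half a derivative. Let $(p,h)=\int_{\D_R}ph\dd z$.

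\begin{lemma}\label{lem:weak}
Let $p_n$ be supported in $|v|\le2R$, with $|p_n|\lesssim1$ and $\tau\sum_n\|p_n\|_+^2\lesssim1$. For each of the grids $u_n=t_n$ and $u_n=s_n$,
\[
\tau\sum_n|(p_n,\eta(u_n))|\lesssim\tau^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:etaL1} we may omit the terms with $u_n\notin[\tau,T-\tau]$. Define
\[
\pi_n=\frac1\tau\int_0^\tau\e^{i\ell A}p_n\dd\ell,\qquad\pi_n'=\frac{|v|}\tau(\e^{i\tau A}-1)p_n .
\]
Then $|\pi_n|\lesssim1$. The function $t\mapsto\pi_n(\Phi_tz)$ is Lipschitz continuous, also across reflections, with derivative $\pi_n'(\Phi_tz)$. The multipliers $1-\tau^{-1}\int_0^\tau\e^{i\ell k}\dd\ell$ and $\e^{i\tau k}-1$ are bounded by $2\tau w(k)$. Hence
\begin{equation}\label{eq:mult}
|(p_n-\pi_n,h)|+\tau|(\pi_n',h)|\lesssim\tau\|p_n\|_+\|h^R\|_- .
\end{equation}
By Proposition~\ref{prop:size} we may therefore replace $p_n$ by $\pi_n$.

Let $b_n$ be the integral over $\D_R$ of the sum of the absolute jumps of $\eta^\sharp$ at the reflections in $[u_n-\tau,u_n+\tau]$. By \eqref{eq:etaL1}, $\sum b_n\lesssim\tau$. For $|r|\le\tau$, the product rule along trajectories and $\theta(u_n)=0$ give
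\begin{align*}
(\pi_n,\eta(u_n+r))={}&(\pi_n,\eta(u_n))+\theta(u_n+r)(\pi_n,q(u_n))\\
&+\int_0^r(\pi_n',\eta(u_n+r'))\dd r'+\mathcal O(\tau^2+b_n).
\end{align*}
The term $\mathcal O(\tau^2)$ accounts for the damping and for freezing $q$ in time. Multiply by $H(r)$ and integrate. The left-hand side becomes $\mathcal O(\tau^2)$ by Proposition~\ref{prop:filter}, and the term with $\theta$ vanishes by \eqref{eq:theta}. By \eqref{eq:mult},
\[
|(\pi_n,\eta(u_n))|\lesssim\tau^2+b_n+\int_{-\tau}^\tau\|p_n\|_+\|\eta(u_n+r)^R\|_-\dd r .
\]
We sum over $n$ and apply Cauchy--Schwarz and Proposition~\ref{prop:size}.
\end{proof}

The linearized collision operator is
\[
2Q(f,h)=Kh-\nu h,\qquad Kh=2Q^+(f,h)-f\nu[h].
\]
Let $\zeta$ be the Gaussian solution, with zero initial value and $b=0$, of
\begin{equation}\label{eq:zeta}
(\partial_t+v\cdot\nabla_x)\zeta=\tau\sum_n(K\eta)(s_n)\,\delta_{s_n}-\nu\eta\,\sigma .
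\end{equation}

\begin{proposition}\label{prop:zeta}
For $0\le t\le T$ we have $\|\zeta(t)\|_{L^1}\lesssim\tau^2$.
\end{proposition}

\begin{proof}
It suffices to consider $t\ne s_n$. We treat the two sources separately.

\emph{The first source.} Test its contribution with a function $g$, $|g|\le1$. We obtain
\[
\tau\sum_{s_n<t}\int_\D g_n\,(K\eta)(s_n)\dd z,\qquad g_n=S(t-s_n)^*g .
\]
The functions $g_n$ are uniformly bounded and constant along free flights inside $\Omega$. So \eqref{eq:straight} applies to $g_n$, to $f_n=f(s_n)$, and to $f_ng_n$. Up to truncation, the sum equals $\tau\sum(p_n,\eta(s_n))$ with
\[
p_n=2\T(f_n^R,\cdot,g_n^R)-\chi\nu[f_n^Rg_n^R].
\]
By Lemmas~\ref{lem:reg} and~\ref{lem:weak} it is $\mathcal O(\tau^2)$, uniformly in $g$.

\emph{The second source.} By Lemma~\ref{lem:transport} it is enough to prove that
\begin{equation}\label{eq:loss}
\int_{\D_R}\sum_J\osc_J(\nu^\sharp\eta^\sharp\sigma)\dd z\lesssim\tau^2 .
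\end{equation}
Choose an interval in each piece $J$. Its incomplete steps contribute $\mathcal O(\tau|\eta|_J)$, which is admissible by \eqref{eq:etaL1}. Let $I_J$ be the union of its complete steps $[t_n,t_{n+1}]$. On these steps,
\[
\eta_n^r=\eta_n^0+\int_0^rq_n^{r'}\dd\sigma(r')+\rho_n(r),\qquad\sum_n\sup_{0\le r\le\tau}|\rho_n(r)|\lesssim|\eta|_J .
\]
Let $N^\nu$ be as in \eqref{eq:N} with $s=0$. Then
\begin{align*}
\int_{I_J}\nu^\sharp\eta^\sharp\dd\sigma={}&\sum_n\eta_n^0(N_{n+1}^\nu-N_n^\nu)+\mathcal O(\tau|\eta|_J)\\
&+\int_0^\tau\!\int_0^r\sum_n\bigl(\nu_n^rq_n^{r'}-\nu_n^0q_n^0\bigr)\dd\sigma(r')\dd\sigma(r).
\end{align*}
Subtracting $\nu_n^0q_n^0$ is allowed because $\int_0^\tau\theta\dd\sigma=0$.

By \eqref{eq:young}, the first sum is $\lesssim(|\eta|_J+V(\eta^0;I_J))V(N^\nu;I_J)$. After summation over $J$ and integration over $z$, this is $\mathcal O(\tau^2)$ by Cauchy--Schwarz, Proposition~\ref{prop:size} and \eqref{eq:N}.

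In the double integral we write
\begin{align*}
\nu^rq^{r'}-\nu^0q^0={}&q^{r'}(\nu^r-\nu^0)+\nu^0\bigl((q^+)^{r'}-(q^+)^0\bigr)\\
&-\nu^0f^{r'}(\nu^{r'}-\nu^0)-(\nu^0)^2(f^{r'}-f^0).
\end{align*}
By \eqref{eq:varf}, the last term sums to $\mathcal O(1)$ on each piece. In the other three terms the first factor is $\mathcal O(1)$, and on $I_J$ its $V$ is
\[
\lesssim1+V(\nu^0;I_J)+V(\nu^{r'};I_J)+V((q^+)^{r'};I_J).
\]
The partial sums of the second factor are those of Lemma~\ref{lem:sums}. We apply \eqref{eq:young} and sum over $J$. Whatever the choice of the intervals, the result is $\lesssim$ the sum of $P$ and of finitely many squares of the variations in that lemma. Its integral over $\D_R$ is $\mathcal O(1)$, uniformly in $r$ and $r'$. The double measure has total variation at most $4\tau^2$, so \eqref{eq:loss} follows.
\end{proof}

\subsection{Stability and proof of the main result}

We have no pointwise bound for $F$. We therefore need a stability estimate whose constant depends only on the function with which $F$ is compared. Estimates of this kind appear in the uniqueness theory of \cite{Lions,Lu2}, and we adapt them to comparison functions of either sign. The boundary is handled with a multiplier that is linear in $v$, a device from the existence theory; see \cite{ArC}.

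\begin{lemma}\label{lem:stab}
There is a weight $\phi(x,v)\simeq\jv^m$ for which the norm $\|h\|_\phi=\int_\D|h|\phi\dd z$ has the following properties.
\begin{enumerate}
\item[(a)] $\|S(t)h\|_\phi\le\e^{Ct}\|h\|_\phi$.
\item[(b)] Let $g\ge0$ be a conservative solution of $\partial_\rho g=Q(g,g)$. Let $G$ and $\varrho$ be Gaussian, with $\partial_\rho G=Q(G,G)+\varrho$. Then
\[
\|g(\tau)-G(\tau)\|_\phi\le\e^{C\tau}\Bigl(\|g(0)-G(0)\|_\phi+3\int_0^\tau\|\varrho\|_\phi\dd\rho\Bigr),
\]
where $C$ depends on the Gaussian bound of $G$ but not on $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $m=0$, take $\phi=1$. If $m=2$, fix a large $L$. By Assumption~\ref{ass:wall} there is a smooth vector field $Z$ with $Z\cdot n\ge0$ on $\partial\Omega$ and $|Z-Ln|\le1$ on $\{d>0\}$. Take $\phi=c_0+Z(x)\cdot v+|v|^2$ with $c_0=1+\sup|Z|^2$.

(a) By positivity and density we may assume that $h\ge0$ is Gaussian. In the interior, $v\cdot\nabla_x\phi\le C\phi$. By \eqref{eq:santalo} it remains to check that, for $v\cdot n>0$,
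\[
a\,\phi\bigl(x,v-2(v\cdot n)n\bigr)+d\int_{u\cdot n<0}\phi(x,u)M_x(u)|u\cdot n|\dd u\le\phi(x,v).
\]
This is clear for $\phi=1$. For $m=2$, a specular reflection does not increase $\phi$, because $Z\cdot n\ge0$. Where $d>0$ we have $\phi(x,v)\ge c_0-\frac14$. The integral equals $c_0-(Z\cdot n)\sqrt{\pi\Theta/2}+4\Theta$, which is smaller if $L$ is large.

(b) Fix $x$, and note that $\phi(x,\cdot)$ is a collision invariant. Let $e=g-G$, and denote positive and negative parts by subscripts. Since $g\ge0$, we have $e_-\le G_+$, $G_-\le|e|$ and $g\ge G_+-e_-$. Consequently,
\[
Q^+(G,G)-Q^+(g,g)\le2Q^+(e_-,G_+)+Q^+(G_-,G_-).
\]
On $\{e<0\}$ we have $g\le|G|$, and so
\[
g\nu[g]-G\nu[G]=g\nu[e]-e_-\nu[G]\le-e_-\nu[G_+]+2|G|\,\nu[|e|].
\]
Collision invariance gives $2\int Q^+(h,k)\phi\dd v=\int(h\nu[k]+k\nu[h])\phi\dd v$. The two terms $e_-\nu[G_+]$ therefore cancel, and
\[
\partial_\rho\int e_-\phi\dd v\le4\int|G|\,\nu[|e|]\,\phi\dd v+\int|\varrho|\phi\dd v\le\int(C|e|+|\varrho|)\phi\dd v .
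\]
The last step uses $\gamma\le m$. By conservation, $\partial_\rho\int e\phi\dd v=-\int\varrho\phi\dd v$. Since $|e|=e+2e_-$, the claim follows from Gronwall's inequality and integration over $x$.
\end{proof}

{\em Proof of Theorem~\ref{thm:main}}.
Let $G=f+\eta+\zeta$. This function is Gaussian, satisfies \eqref{eq:BC} and has initial value $f_0$. Adding the equations for $f$, $\eta$ and $\zeta$ gives
\[
(\partial_t+v\cdot\nabla_x)G=\tau\sum_nk_n\delta_{s_n},\qquad k_n=\bigl(q+2Q(f,\eta)\bigr)(s_n).
\]
Hence $F-G$ is propagated by $S$ between the collision times.

At $s_n$ we join $G(s_n-)$ to $G(s_n+)$ by the path
\[
G_n(\rho)=f+\eta+\zeta+(\rho-\tau/2)k_n+\rho(\rho-\tau)Q(f,q),\qquad0\le\rho\le\tau,
\]
where all functions on the right are evaluated at $s_n$. Its residual $\varrho_n=\partial_\rho G_n-Q(G_n,G_n)$ is
\[
\varrho_n=-2Q\bigl(f,\;\zeta+(2\rho-\tau)Q(f,\eta)+\rho(\rho-\tau)Q(f,q)\bigr)-Q(G_n-f,G_n-f).
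\]
The first term has norm $\lesssim\tau^2$ by \eqref{eq:etaL1} and Proposition~\ref{prop:zeta}. The second has norm
\[
\lesssim\|G_n-f\|_{L^2}^2+\tau^2\lesssim\|\eta\|_{L^2}^2+\|\zeta\|_{L^\infty}\|\zeta\|_{L^1}+\tau^2\lesssim\tau^2 .
\]
Lemma~\ref{lem:stab} now gives
\[
\|(F-G)(t_{n+1})\|_\phi\le\e^{C\tau}\|(F-G)(t_n)\|_\phi+\mathcal O(\tau^3),
\]
and the same bound holds at intermediate times. Thus $\|F-G\|\lesssim\tau^2$. Together with Proposition~\ref{prop:zeta} we obtain
\begin{equation}\label{eq:expansion}
\sup_{0\le t\le T}\|F(t)-f(t)-\eta(t)\|\lesssim\tau^2 .
\end{equation}

Estimate \eqref{eq:main1} now follows from \eqref{eq:etaL1}. Estimate \eqref{eq:main2} follows from Proposition~\ref{prop:filter} and $\|\overline f-f\|\le C\tau^2$. For \eqref{eq:main3} let $p=1_E(x)\chi(v)\psi(v)$. Since $\|1_E(\cdot+y)-1_E\|_{L^2}^2\le C|y|$, we have $|p|_+\lesssim1$. By \eqref{eq:transfer}, Lemma~\ref{lem:weak} applies with $p_n=p$ and $u_n=t_n$.
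\endproof

\section{Examples}\label{sec:ex}

We first check that Assumption~\ref{ass:f} can be met in every Lipschitz domain. The reason is that shifts in time, unlike shifts in space, respect the boundary condition.

\begin{proposition}\label{prop:data}
A nonnegative Gaussian solution exists for small $T$. Suppose in addition that
\begin{enumerate}
\item[(i)] $\partial_tb$, $\partial_t^2b$, $f_1=Q(f_0,f_0)-v\cdot\nabla_xf_0$ and $v\cdot\nabla_xf_1$ are Gaussian;
\item[(ii)] $f_0$ and $f_1$ satisfy \eqref{eq:BC} with the data $b(0)$ and $\partial_tb(0)$, respectively.
\end{enumerate}
Then the solution has the time regularity required in Assumption~\ref{ass:f} on every interval $[0,T]$ on which it is Gaussian.
\end{proposition}

\begin{proof}
Let $\|h\|_\beta=\sup\e^{\beta|v|^2}|h|$. For $\beta'<\beta$ in a compact subset of $(0,\infty)$,
\[
\|Q^+(g,h)\|_{\beta'}+\|g\nu[h]\|_{\beta'}\le C(\beta-\beta')^{-1/2}\|g\|_\beta\|h\|_\beta .
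\]
At time $t$ we use the exponent $\beta_0(1-t/(2T))$, with $\beta_0$ small. By Lemma~\ref{lem:transport}, Duhamel's formula then has the integrable kernel $C\sqrt{T/(t-s)}$. For small $T$ the iteration $g\mapsto h$, defined by $(\partial_t+v\cdot\nabla_x+\nu[g])h=Q^+(g,g)$ with the given data, is a contraction on the nonnegative part of a ball. This proves existence.

For arbitrary $T$, the singular Gronwall inequality \cite[Lemma~7.1.1]{Henry} bounds any Gaussian solution of $(\partial_t+v\cdot\nabla_x)h=Q(g,h)+k$ by its data, provided that $g$ is Gaussian. Lemma~\ref{lem:transport} shows first that $(f(\delta)-f_0)/\delta$ is Gaussian, and then that $(f(\delta)-f_0-\delta f_1)/\delta^2$ is Gaussian, uniformly in $\delta$.

The first time difference of $f$ with step $\delta$ solves such a linear equation with $k=0$. The second difference solves one in which $k$ is quadratic in first differences. They are therefore bounded by $\delta$ and $\delta^2$ times a Gaussian, respectively. This is the required regularity.
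\end{proof}

\begin{example}[Large and rough solutions]
Let $\Theta$ be constant, and let $M$ be a multiple of the wall Maxwellian. Take any $f_0\ge0$ with $f_0-M\in C_c^\infty(\D)$, and let $b=M+t^2b_1(x,v)$ with $b_1\ge0$ measurable and Gaussian. Then Assumption~\ref{ass:f} holds as long as the solution remains Gaussian. No smallness is required, and the discontinuities of $a$, $d$ and $b_1$ are carried into the domain.
\end{example}

\begin{example}[Reduction to order one]\label{ex:sharp}
Let $a=d=0$, and let $f_0=f_0(v)$ satisfy $Q(f_0,f_0)\ne0$. The iteration above, without transport, gives a spatially homogeneous Gaussian solution $f(t,v)$. Choose $T$ so small that $q(t)\ne0$ on $[0,T]$, and put $b=f$. Both assumptions of Theorem~\ref{thm:main} hold.

Let $t_b(x,v)$ be the time that the ray $x-tv$ needs to reach $\partial\Omega$, and set
\[
g(s,v)=\exp\Bigl(-\int_s^T\nu(t,v)\dd t\Bigr)q(s,v).
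\]
Then $\eta(T)=\int_{\max(T-t_b,0)}^Tg\dd\sigma$. Two integrations by parts give, up to $\tau^2$ times a Gaussian,
\[
\eta(T)=\theta(t_b)\,g(T-t_b,v)\,1_{\{t_b<T\}} .
\]
For fixed $v\ne0$ we have $\mathrm dx=|v\cdot n|\dd S\dd t_b$. Moreover, $|\theta|/\tau$ converges weakly to its mean $\frac14$. By \eqref{eq:expansion},
\[
\lim_{N\to\infty}\frac{\|F(T)-f(T)\|_{L^1}}\tau=\frac14\int_{\{t_b<T\}}|g(T-t_b,v)|\dd z>0 .
\]
The classical output therefore has order exactly one, in every domain and for every kernel considered here, although the solution does not depend on $x$. The averaged output of the same computation satisfies \eqref{eq:main2}.
\end{example}

\section{Conclusion \& Outlook}

Boundaries can reduce Strang splitting for the Boltzmann equation to order one. By \eqref{eq:expansion}, the whole first-order error is the oscillation \eqref{eq:eta}. A positive average in time removes it and gives order two in $L^1$, up to a logarithmic factor, for solutions that need not be continuous. The oscillation also cancels in cell moments, which agrees with the second-order behavior reported for DSMC.

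We have considered only the time discretization, on a finite interval and at a fixed Knudsen number, and we have not optimized the power of the logarithm. Assumption~\ref{ass:wall} enters only in Lemma~\ref{lem:stab}. Whether it can be dropped for hard potentials remains open.

\begin{thebibliography}{99}
\bibitem{ArC} L.~Arkeryd and C.~Cercignani, \emph{A global existence theorem for the initial-boundary-value problem for the Boltzmann equation when the boundaries are not isothermal}, Arch. Rational Mech. Anal., 125 (1993).
\end{thebibliography}

\end{document}
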